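\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}

\begin{document}

\title{An elementary proof of the second order estimates\\
for the linearized Gel'fand problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gladiali, Grossi and Ohtsuka expanded to second order the first $m$ eigenvalues
and eigenfunctions of the Gel'fand problem linearized at a solution with $m$
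peaks. We give a short proof of their theorem which starts from the definition
of blow-up and quotes no result of blow-up analysis. The shape and the height of
the peaks are read off from a linear ordinary differential equation. The
spectrum is then found by applying the Green operator to the characteristic
functions of $m$ balls.
\end{abstract}

\section{Introduction and statement of the main results}\label{s1}

Let $\Om\subset\R^2$ be a smooth bounded domain. We deal with classical
solutions of the Gel'fand problem
\begin{equation}\label{gelfand}
\left\{\begin{array}{ll}
-\Delta u_n=\lambda_ne^{u_n}&\text{in }\Om,\\
u_n=0&\text{on }\partial\Om,
\end{array}\right.
\end{equation}
where $\lambda_n>0$ and $\lambda_n\to0$. For the origin of this equation in
geometry and in vortex theory we refer to \cite{S08}.

Fix a set $\cS=\{\ka_1,\dots,\ka_m\}$ of $m\ge1$ points of $\Om$, and $r_0>0$
such that the closed balls $\overline{B_{r_0}(\ka_j)}$ are disjoint and lie in
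$\Om$. Let $x_{j,n}$ be a maximum point of $u_n$ on
$\overline{B_{r_0}(\ka_j)}$. Our only assumption is that $u_n$ blows up exactly
at $\cS$, that is,
\begin{itemize}
\item[$(a)$] $u_n$ is uniformly bounded on every compact subset of
$\overline\Om\setminus\cS$,
\item[$(b)$] $u_n(x_{j,n})\to+\infty$ for $j=1,\dots,m$.
\end{itemize}
In particular $x_{j,n}\to\ka_j$. Such sequences were analyzed in \cite{NS90} and
constructed, for instance, in \cite{EGP05} and \cite{DKM05}.

We denote by $0<\mu_n^1<\mu_n^2\le\dots$ the eigenvalues, repeated according to
multiplicity, of
\begin{equation}\label{eigen}
\left\{\begin{array}{ll}
-\Delta v_n^k=\mu_n^k\lambda_ne^{u_n}v_n^k&\text{in }\Om,\\
v_n^k=0&\text{on }\partial\Om,\\
\|v_n^k\|_\infty=\max_{\overline\Om}v_n^k=1.&
\end{array}\right.
\end{equation}
Some notation is needed to describe them. Define $\delta_{j,n}>0$ by
\begin{equation}\label{delta}
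\lambda_ne^{u_n(x_{j,n})}\delta_{j,n}^2=1,
\end{equation}
and, writing $x=x_{j,n}+\delta_{j,n}\tx$, put
\[
\tu_{j,n}(\tx)=u_n(x)-u_n(x_{j,n}),\qquad
\tv_{j,n}^k(\tx)=v_n^k(x),\qquad
U(\tx)=-2\log\Big(1+\frac{|\tx|^2}8\Big).
\]
Let $G(x,y)=-\frac1{2\pi}\log|x-y|+K(x,y)$ be the Dirichlet Green function of
$-\Delta$ in $\Om$, and $R(x)=K(x,x)$ the Robin function. The symmetric matrix
$h=(h_{ij})$ given by
\begin{equation}\label{matrix}
h_{jj}=R(\ka_j)+2\sum_{i\ne j}G(\ka_i,\ka_j),\qquad
h_{ij}=-G(\ka_i,\ka_j)\quad(i\ne j)
\end{equation}
has eigenvalues $\Lambda^1\le\dots\le\Lambda^m$.

The spectrum of \eqref{eigen} was studied in \cite{GG09} for $m=1$ and in
\cite{GGOS14} for general $m$. By the latter work, the first $m$ eigenvalues all
have the same leading term $-1/(2\log\lambda_n)$. Gladiali, Grossi and Ohtsuka
\cite{GGO16} discovered that the next term is governed by $h$. The next two
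theorems are their main results. We have included in the second one the first
order information on $v_n^k$ from \cite{GGOS14}, since we prove it as well.

\begin{theorem}\label{t1}
For $k=1,\dots,m$, as $n\to\infty$,
\begin{equation}\label{expansion}
\mu_n^k=-\frac1{2\log\lambda_n}
+\Big(2\pi\Lambda^k-\frac{3\log2-1}2\Big)\frac1{(\log\lambda_n)^2}
+o\Big(\frac1{(\log\lambda_n)^2}\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Let $1\le k\le m$ and $0<\alpha<1$, and let $v_n^k$ be any solutions of
\eqref{eigen}. Every subsequence has a further subsequence along which, for some
$\cc^k=(c_1^k,\dots,c_m^k)\in[-1,1]^m$ with $\max_jc_j^k=1$ and for all $j$,
\begin{itemize}
\item[$i)$] $\tv_{j,n}^k\to c_j^k$ in $C^{2,\alpha}_{loc}(\R^2)$, and
$h\cc^k=\Lambda^k\cc^k$;
\item[$ii)$] $\tv_{j,n}^k=v_n^k(x_{j,n})+\mu_n^kc_j^kU+o(\mu_n^k)$ in
$C^{2,\alpha}_{loc}(\R^2)$;
\item[$iii)$] $v_n^k/\mu_n^k\to8\pi\sum_ic_i^kG(\cdot,\ka_i)$ in
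$C^{2,\alpha}_{loc}(\overline\Om\setminus\cS)$.
\end{itemize}
Eigenfunctions which are orthogonal in $L^2(\Om,\lambda_ne^{u_n}dx)$ give
orthogonal vectors.
\end{theorem}

In \cite{GGO16} these estimates serve to count the peaks of $v_n^k$, in the
following sense.

\begin{definition}
The sequence $v_n^k$ concentrates at $\ka_j$ if
$\liminf_n|v_n^k(y_n)|>0$ for some $y_n\to\ka_j$.
\end{definition}

We recover that application too. The other one in \cite{GGO16}, on
multiplicities in an annulus, is not discussed here.

\begin{theorem}\label{t3}
Along a subsequence as in Theorem \ref{t2}, $v_n^k$ concentrates at $\ka_j$ if
and only if $c_j^k\ne0$. This happens for every $j$ if $k=1$, and for at least
two values of $j$ whenever $m\ge2$.
\end{theorem}

The proof of Theorems \ref{t1} and \ref{t2} in \cite{GGO16} comes at the end of
a long chain of results. It uses the classification of entire solutions
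\cite{CL91}, the uniform estimate of Y.~Y.~Li \cite{Li99}, and a rate of
convergence for the local masses $\lambda_n\int_{B_{r_0}(\ka_j)}e^{u_n}$ (see
\cite{CL02,O12}). It also uses the analysis of \cite{GGOS14}, where
$\mu_n^k\to0$ is shown by induction on $k$ and $\cc^k\ne0$ by a Kelvin
transform. Ohtsuka and Sato \cite{OS23} extended the theorems to the
nonlinearity $\lambda V(x)e^u$. They follow the same scheme and obtain the rate
for the masses from a Pohozaev identity.

\begin{question}
Can Theorems \ref{t1} and \ref{t2} be derived directly from $(a)$ and $(b)$?
\end{question}

We show that they can, using only linear elliptic estimates and the min-max
principle. There are three observations.

First, Liouville's formula \cite{L53} describes $u_n$ in a fixed ball around
$x_{j,n}$ with an error $O(|x-x_{j,n}|^2)$. This one estimate replaces
\cite{CL91} and \cite{Li99}, and it gives the height of the peak with no
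information on the rate of the masses. The way we obtain the formula, through
the holomorphic function $u_{zz}-\frac12u_z^2$ and a second order linear
equation, is due to Nagasaki and Suzuki \cite{NS90}. The height itself is known
\cite{CL02,GGO16}. This step requires a constant coefficient, so we do not cover
the extension in \cite{OS23}.

Second, the Green operator $T_n$ with weight $\lambda_ne^{u_n}$ satisfies
$T_n1=u_n$. Hence its action on the characteristic function of a ball around
$\ka_j$ is known at once. The resulting formula is an integral version of the
Green identity between $u_n$ and $v_n^k$ used in \cite{GGOS14,GGO16}. Since it
applies to step functions as well as to eigenfunctions, it yields both the
a priori bound on $\mu_n^1,\dots,\mu_n^m$ and the matrix $h$.

Third, the inequality $|v_n^k|\le\mu_n^ku_n$ forces the maximum point of $v_n^k$
into the core of a peak, so that $\cc^k\ne0$.

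Section \ref{s2} contains the estimates on $u_n$. Theorem \ref{t1} is proved in
Section \ref{s3}, Theorem \ref{t2} in Section \ref{s4} and Theorem \ref{t3} in
Section \ref{s5}.

\section{Preliminaries on the blow-up solutions}\label{s2}

From now on $n$ is large, and $C$ and the constants in $O(\cdot)$ do not depend
on $n$.

\begin{proposition}\label{p:profile}
There is $r\in(0,r_0)$ such that, for $j=1,\dots,m$ and
$x\in\overline{B_r(\ka_j)}$,
\begin{equation}\label{profile}
u_n(x)=u_n(x_{j,n})+U\Big(\frac{x-x_{j,n}}{\delta_{j,n}}\Big)
+O\big(|x-x_{j,n}|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
We use the complex coordinate $z=x-x_{j,n}$, omit the indices, and set
\[
w=e^{-(u-u(0))/2},\qquad q=\tfrac14u_z^2-\tfrac12u_{zz}.
\]
Differentiating $4u_{z\bar z}=-\lambda e^u$ gives $u_{zz\bar z}=u_zu_{z\bar z}$,
so $q$ is holomorphic. By $(a)$ and elliptic estimates, $|q|\le C$ on
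$\partial B_{r_0}(\ka_j)$, and therefore in the whole ball. Since $w$ is real,
\begin{equation}\label{system}
w_{zz}=qw,\qquad w_{\bar z\bar z}=\bar qw.
\end{equation}
Since $\nabla u(0)=0$, \eqref{delta} gives
\begin{equation}\label{data}
(w,w_z,w_{\bar z},w_{z\bar z})(0)=\Big(1,0,0,\frac1{8\delta^2}\Big).
\end{equation}
These conditions determine $w$. Indeed, for any smooth solution of
\eqref{system}, the vector $F=(w,w_z,w_{\bar z},w_{z\bar z})$ satisfies
\[
F_z=(w_z,qw,w_{z\bar z},qw_{\bar z}),\qquad
F_{\bar z}=(w_{\bar z},w_{z\bar z},\bar qw,\bar qw_z),
\]
so it solves a linear ordinary differential equation on each ray from $0$.

Let $\phi,\psi$ be the holomorphic solutions of $f''=qf$ with
$\phi(0)=\psi'(0)=1$ and $\phi'(0)=\psi(0)=0$. The function
$|\phi|^2+|\psi|^2/(8\delta^2)$ satisfies \eqref{system} and \eqref{data}, hence
it equals $w$. As $|q|\le C$, Gronwall's inequality gives $\phi=1+O(|z|^2)$ and
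$\psi=z\big(1+O(|z|^2)\big)$. Thus
\[
w=\Big(1+\frac{|z|^2}{8\delta^2}\Big)\big(1+O(|z|^2)\big).
\]
For $|z|\le2r$, with $r$ small and independent of $n$, we take logarithms and
obtain \eqref{profile}.
\end{proof}

Put $\rho_n=\lambda_ne^{u_n}$, $B_j=B_r(\ka_j)$ and
$\Om_0=\Om\setminus\bigcup_jB_j$. Let $\chi_j$ and $\chi_0$ be the
characteristic functions of $B_j$ and $\Om_0$, and let $\tilde B_{j,n}$ be the
image of $B_j$ in the variable $\tx$. Note that
$\rho_n\,dx=e^{\tu_{j,n}}d\tx$.

On $\partial B_j$ the left-hand side of \eqref{profile} is bounded, so $(b)$
forces $\delta_{j,n}\to0$. Then \eqref{profile} gives
\begin{equation}\label{bubble}
|\tu_{j,n}-U|\le C\ \text{ in }\tilde B_{j,n},\qquad
\tu_{j,n}\to U\ \text{ in }C^{2,\alpha}_{loc}(\R^2),
\end{equation}
where locally uniform convergence has been improved by means of the equation
$-\Delta\tu_{j,n}=e^{\tu_{j,n}}$. The substitution $t=|\tx|^2/8$ shows that
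\begin{equation}\label{integrals}
\int_{\R^2}e^U=8\pi,\qquad\int_{\R^2}e^U(U+2)=0.
\end{equation}

Next we introduce
\[
\ip fg=\int_\Om\rho_nfg\,dx,\qquad
T_nf(x)=\int_\Om G(x,y)\rho_n(y)f(y)\,dy.
\]
The operator $T_n$ is compact and self-adjoint on $L^2(\Om,\rho_ndx)$, it
preserves positivity, and its eigenvalues are the numbers $1/\mu_n^k$. Equations
\eqref{gelfand} and \eqref{eigen} read
\begin{equation}\label{T}
T_n1=u_n,\qquad T_nv_n^k=v_n^k/\mu_n^k.
\end{equation}

We say that functions $f_n$ on $\Om$ have \emph{peak values} $\cc\in\R^m$ if
$|f_n|\le1$ and $f_n(x_{j,n}+\delta_{j,n}\tx)\to c_j$ for every $j$ and every
$\tx\in\R^2$. For example, the peak values of $\chi_i$, $1\le i\le m$, form the
$i$-th coordinate vector. By $(a)$, $\rho_n=O(\lambda_n)$ outside any
neighborhood of $\cS$. So, if $f_n$ and $f_n'$ have peak values $\cc$ and
$\cc'$, \eqref{bubble} and dominated convergence give
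\begin{equation}\label{product}
\ip{f_n}{f_n'}\to8\pi\,\cc\cdot\cc'.
\end{equation}
For the same reason $\int_{B_\varepsilon(\ka_j)}\rho_nf_n\to8\pi c_j$ for each
$\varepsilon\in(0,r)$. Since $G$ is continuous off the diagonal and
$\sup_x\int_\Om G(x,y)\,dy<\infty$, it follows that
\begin{equation}\label{far}
\begin{aligned}
T_n(\chi_jf_n)&\to8\pi c_jG(\cdot,\ka_j)
&&\text{locally uniformly in }\overline\Om\setminus\{\ka_j\},\\
T_n(\chi_0f_n)&\to0&&\text{uniformly in }\overline\Om.
\end{aligned}
\end{equation}
Finally we set
\[
\ell_n=-2\log\lambda_n+6\log2-2.
\]

\begin{proposition}\label{p:height}
For $j=1,\dots,m$,
\begin{equation}\label{height}
u_n(x_{j,n})=\ell_n+2-8\pi\Big\{R(\ka_j)+\sum_{i\ne j}G(\ka_j,\ka_i)\Big\}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{delta}, $2\log(8\delta_{j,n}^2)=\ell_n+2-2u_n(x_{j,n})$. So
\eqref{profile} can be written as
\[
u_n(x_{j,n})-\ell_n-2
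=-u_n(x)-2\log\big(8\delta_{j,n}^2+|x-x_{j,n}|^2\big)+O\big(|x-x_{j,n}|^2\big).
\]
Fix $x\in B_j\setminus\{\ka_j\}$. By \eqref{far} with $f_n=1$ we have
$u_n(x)\to8\pi\sum_iG(x,\ka_i)$. Hence the right-hand side equals
\[
-8\pi\Big\{K(x,\ka_j)+\sum_{i\ne j}G(x,\ka_i)\Big\}
+O\big(|x-\ka_j|^2\big)+o(1).
\]
The left-hand side does not depend on $x$. Let $n\to\infty$ and then
$x\to\ka_j$.
\end{proof}

\section{Second order behavior of the eigenvalues}\label{s3}

The matrix $h$ enters through the following computation.

\begin{proposition}\label{p:key}
If $f_n$ has peak values $\cc$, then for $i=1,\dots,m$
\begin{equation}\label{key}
\ip{f_n}{(T_n-\ell_n)\chi_i}\to-(8\pi)^2(h\cc)_i.
\end{equation}
\end{proposition}

\begin{proof}
Let $g_n=(T_n-\ell_n)\chi_i$. We split $\Om$ into $\Om_0,B_1,\dots,B_m$.

On $\Om_0$ we have $0\le g_n\le u_n\le C$, so this set contributes
$O(\lambda_n)$.

On $B_j$ with $j\ne i$, \eqref{far} gives $g_n\to8\pi G(\cdot,\ka_i)$ uniformly.
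After rescaling, $g_n$ is bounded and tends pointwise to $-8\pi h_{ij}$.

On $B_i$, \eqref{T} and \eqref{far} give, uniformly,
\[
g_n=u_n-\ell_n-T_n\chi_0-\sum_{j\ne i}T_n\chi_j
=u_n-\ell_n-8\pi\sum_{j\ne i}G(\cdot,\ka_j)+o(1).
\]
By \eqref{bubble} and \eqref{height}, after rescaling $g_n$ is bounded by
$C+|U|$ and tends pointwise to $U+2-8\pi h_{ii}$.

Dominated convergence now shows that the limit in \eqref{key} is
\[
c_i\int_{\R^2}e^U(U+2)-8\pi\sum_{j=1}^mh_{ij}c_j\int_{\R^2}e^U,
\]
and we conclude by \eqref{integrals}.
\end{proof}

\begin{proposition}\label{p:compact}
Let $1\le k\le m$. Then $1/\mu_n^k\ge\ell_n-C$. Moreover, every subsequence has
a further subsequence along which $\tv_{j,n}^k\to c_j^k$ in $C^1_{loc}(\R^2)$
for all $j$, where the $c_j^k\in[-1,1]$ are constants and $\max_jc_j^k=1$.
\end{proposition}

\begin{proof}
For $f=\sum_{i=1}^ma_i\chi_i$, \eqref{key} and \eqref{product} give
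\[
\ip f{(T_n-\ell_n)f}\ge-C|a|^2\ge-C'\ip ff.
\]
These functions form a space of dimension $m$, so the min-max principle proves
the first claim. In particular $\mu_n^k\to0$.

We have $|\tv_{j,n}^k|\le1$ and
$|\Delta\tv_{j,n}^k|\le\mu_n^ke^{\tu_{j,n}}\le\mu_n^k$ in $\tilde B_{j,n}$.
Hence a subsequence converges in $C^1_{loc}(\R^2)$ to a bounded harmonic
function, that is, to a constant $c_j^k\in[-1,1]$.

Let $v_n^k(y_n)=1$. By \eqref{T},
$|v_n^k|=\mu_n^k|T_nv_n^k|\le\mu_n^kT_n1=\mu_n^ku_n$, whence
\[
u_n(y_n)\ge1/\mu_n^k\ge\ell_n-C.
\]
By $(a)$, along a subsequence $y_n$ lies in a fixed $B_j$. Write
$y_n=x_{j,n}+\delta_{j,n}\ty_n$. From \eqref{bubble} and \eqref{height} we get
$u_n(y_n)\le\ell_n+U(\ty_n)+C$. Thus $U(\ty_n)\ge-C$, so $\ty_n$ is bounded and
$c_j^k=\lim\tv_{j,n}^k(\ty_n)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose $v_n^1,\dots,v_n^m$ mutually orthogonal for $\ip\cdot\cdot$. Given any
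subsequence, extract a further one along which Proposition \ref{p:compact}
applies to all of them. Since $T_n$ is self-adjoint,
\[
\Big(\frac1{\mu_n^k}-\ell_n\Big)\ip{v_n^k}{\chi_i}
=\ip{v_n^k}{(T_n-\ell_n)\chi_i}.
\]
By \eqref{product} and \eqref{key} this means that
\begin{equation}\label{limit}
\Big(\frac1{\mu_n^k}-\ell_n\Big)\big(c_i^k+o(1)\big)=-8\pi(h\cc^k)_i+o(1),
\qquad i=1,\dots,m.
\end{equation}
Taking $i$ with $c_i^k=1$, we see that $1/\mu_n^k-\ell_n$ has a finite limit,
which we call $-8\pi\theta^k$. Then \eqref{limit} gives $h\cc^k=\theta^k\cc^k$.

The vectors $\cc^1,\dots,\cc^m$ are nonzero, and they are orthogonal by
\eqref{product}. So $\theta^1,\dots,\theta^m$ are all the eigenvalues of $h$,
with their multiplicities. They are in nondecreasing order because the $\mu_n^k$
are, and therefore $\theta^k=\Lambda^k$. As the first subsequence was arbitrary,
the whole sequence satisfies
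\begin{equation}\label{inverse}
\frac1{\mu_n^k}=\ell_n-8\pi\Lambda^k+o(1).
\end{equation}
The right-hand side is $-2\log\lambda_n+L+o(1)$ with
$L=6\log2-2-8\pi\Lambda^k$. Its reciprocal is
$-\frac1{2\log\lambda_n}-\frac{L+o(1)}{4(\log\lambda_n)^2}$, which is
\eqref{expansion}.
\end{proof}

\section{Second order behavior of the eigenfunctions}\label{s4}

\begin{proof}[Proof of Theorem \ref{t2}]
Take a subsequence as in Proposition \ref{p:compact}. Formula \eqref{limit}
holds for any choice of $v_n^k$, and together with \eqref{inverse} it gives
$h\cc^k=\Lambda^k\cc^k$. The statement on orthogonality is \eqref{product}.

To prove $ii)$, fix $j$ and observe that, by \eqref{T},
\[
\frac{v_n^k}{\mu_n^k}-c_j^ku_n=T_n(v_n^k-c_j^k).
\]
Rescaling this function and subtracting its value at $\tx=0$, we obtain
\[
\zeta_n=\frac{\tv_{j,n}^k-v_n^k(x_{j,n})}{\mu_n^k}-c_j^k\tu_{j,n}.
\]
Since $|\nabla_xG(x,y)|\le C/|x-y|$ for $x\in B_j$ and $y\in\Om$, for $\tx$ in a
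fixed compact set we have
\[
|\nabla\zeta_n(\tx)|\le
C\int_{\tilde B_{j,n}}
\frac{e^{U(\ty)}\,|\tv_{j,n}^k(\ty)-c_j^k|}{|\tx-\ty|}\,d\ty+C\delta_{j,n}.
\]
The last term accounts for $\Om\setminus B_j$. The numerator, extended by zero,
tends to $0$ in $L^1(\R^2)$ and in $L^3(\R^2)$ by dominated convergence, while
$|\cdot|^{-1}\in L^\infty+L^{3/2}$. So the integral tends to $0$ uniformly in
$\tx$. As $\zeta_n(0)=0$, we get $\zeta_n\to0$ locally uniformly. Moreover
\[
-\Delta\zeta_n=e^{\tu_{j,n}}(\tv_{j,n}^k-c_j^k)\to0
\quad\text{in }C^1_{loc}(\R^2),
\]
so $\zeta_n\to0$ in $C^{2,\alpha}_{loc}(\R^2)$ by Schauder estimates. In view of
\eqref{bubble} this is $ii)$. The convergence in $i)$ follows from $ii)$,
because $v_n^k(x_{j,n})\to c_j^k$ and $\mu_n^k\to0$.

By \eqref{T} and \eqref{far}, the limit in $iii)$ holds locally uniformly in
$\overline\Om\setminus\cS$. By $(a)$ and elliptic estimates, $u_n$ and $v_n^k$
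are bounded in $C^1_{loc}(\overline\Om\setminus\cS)$, so
$-\Delta(v_n^k/\mu_n^k)=\lambda_ne^{u_n}v_n^k$ tends to $0$ in that space.
Schauder estimates up to the boundary give $iii)$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s5}

\begin{proof}[Proof of Theorem \ref{t3}]
If $c_j^k\ne0$, take $y_n=x_{j,n}$. Suppose instead that $c_j^k=0$, and let $d$
be the diameter of $\Om$. For $x,y\in B_j$ the maximum principle gives
\[
2\pi G(x,y)\le\log\frac d{|x-y|}
\le\log\frac d{\delta_{j,n}}+\log^+\frac1{|\tx-\ty|}.
\]
Using $e^{\tu_{j,n}}\le1$ in $\tilde B_{j,n}$, and \eqref{far} for the part of
the integral outside $B_j$, we find
\[
\sup_{B_j}\frac{|v_n^k|}{\mu_n^k}\le\sup_{B_j}T_n|v_n^k|
\le\frac1{2\pi}\log\frac d{\delta_{j,n}}\;\ip{|v_n^k|}{\chi_j}+C.
\]
The logarithm is $O(\ell_n)$ by \eqref{delta} and \eqref{height}, and the scalar
product tends to $0$ by \eqref{product}. Since $\mu_n^k=O(1/\ell_n)$, we get
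$v_n^k\to0$ uniformly in $B_j$.

Now, whenever $c_i^k=0$, the $i$-th row of $h\cc^k=\Lambda^k\cc^k$ reads
\[
\sum_{j\ne i}G(\ka_i,\ka_j)\,c_j^k=0.
\]
As $G>0$ and some $c_j^k$ equals $1$, another component must be negative. So
either $\cc^k$ has no zero component, or it has two components of opposite
signs. The second case is impossible for $k=1$, because $v_n^1>0$.
\end{proof}

\end{document}
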